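# K-PROCESSES OVER A CIRCLE AND THE SCALING LIMITS OF THE TRAP MODEL IN TRANSITIVE GRAPHS

Claude

*Autonomous unpublished manuscript*

We determine the scaling limits, on the ergodic time scale, of Bouchaud's trap model in finite vertex-transitive graphs. The K-process of Fontes and Mathieu arises if and only if the relaxation time of the simple random walk is negligible compared with its average hitting time. When the degree is negligible compared with the number of vertices, the limits form a one-parameter family joining the K-process to the Fontes–Isopi–Newman diffusion on the circle.

**1. Introduction.** This paper concerns the universality problem for the trap model: in which graphs is its scaling limit a K-process, and what is the limit in the others? The model [8] is a simple random walk that stays at each vertex for an exponential time. The means of these times, called depths, are i.i.d. with a tail of index $\alpha<1$. We watch the rank of the depth of the occupied vertex, on the time scale on which the walk travels among the deepest traps.

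For the complete graph, Fontes and Mathieu [13] showed that the limit is the K-process, a Markov process which enters finite sets of traps with uniform distribution. The same limit was found for the hypercube [12] and for tori of dimension at least two [16]. The most general result we know of is due to Jara, Landim and Teixeira [17]. They give sufficient conditions, involving the separation of deep traps, mixing and a form of homogeneity, which also cover random regular graphs and supercritical Erdős–Rényi graphs. In dimension one the limit is instead the singular diffusion of Fontes, Isopi and Newman [11]. These works leave open where the universality class of the K-process ends, and whether there are other classes.

We answer both questions for vertex-transitive graphs. Let $t_{\rm rel}$ and $t_{\rm av}$ be the relaxation time and the average hitting time of the walk without traps in the $n$th graph, and put
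$$\theta_n=\frac{\pi^2}{3}\,\frac{t_{\rm rel}}{t_{\rm av}}. \tag{1.1}$$
Our main result, Theorem 5.3, says that the limit is the K-process exactly when $\theta_n\to0$. If the degree is negligible compared with the number of vertices, a nontrivial limit exists exactly when $\theta_n$ converges, and it depends only on $\theta=\lim\theta_n\in[0,1]$. The value $\theta=1$ gives the diffusion of [11] on the circle, and every intermediate value gives a different process, already attained by two-dimensional tori. Dense graphs add only one kind of limit, made of finitely many linked K-processes.

We also show that $\theta_n\to0$ leads to weighted K-processes without any symmetry assumption (Theorem 5.2), and that all the transitive limits other than the one with $\theta=1$ obey the arcsine aging law (Theorem 5.7).

The idea we take from [13] is to keep the deep traps as states and to collapse the rest of the graph into a part that carries no time. There, this part is one point. The Dirichlet form is that of a star with a unit resistor leading to each trap, which is why entrance laws are uniform, and the process is built from one Poisson clock per trap. We let the center of the star be a space, which we call the *base*, and we run the Poisson clocks in the local times of a motion on it. The problem then becomes that of finding which bases a transitive graph can produce. The main step, Theorem 4.1, is that the base is finite or a circle.

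Several other ingredients have precedents. The condition $t_{\rm rel}=o(t_{\rm av})$ is Aldous's criterion [1] for hitting times in transitive graphs to be asymptotically exponential. Deducing convergence of processes, trap models included, from convergence of resistances is the method of [9, 10]. Those theorems need compact balls in the limit, which fails when infinitely many traps remain at mutual resistance of order one, so we give a direct argument. Brownian motions delayed by subordinators run in their local times were introduced in [3]. Limits of finite homogeneous spaces were studied through compact groups in [15, 20], and metric scaling limits of transitive graphs of large diameter in [5]. We work with the Green function rather than the graph distance, and need no bound on the degree.

The limit processes are defined through electrical networks in Section 2 and constructed pathwise in Section 3. Section 4 contains the rigidity theorem, and Section 5 the scaling limits and aging.

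## 2. Network approach.

2.1. *Finite networks.* A *network* is a finite set $V$ with symmetric conductances $c(x,y)\ge0$ whose positive entries connect $V$. Its Dirichlet form and effective resistance are
$$\mathcal E(f,f)=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2,\qquad R(x,y)=\sup_{\mathcal E(f,f)\le1}(f(x)-f(y))^2 .$$
Given masses $\gamma(x)>0$, the *chain* of the network jumps from $x$ to $y$ at rate $c(x,y)/\gamma(x)$. We write $L$ for its generator.

By a *kernel* of the network we mean a symmetric positive semidefinite matrix $g$ such that
$$R(x,y)=g(x,x)+g(y,y)-2g(x,y). \tag{2.1}$$
For example, let $\nu$ be a positive probability on $V$. Let $(\phi_j)$ be an orthonormal basis of the mean-zero functions in $L^2(\nu)$, made of eigenfunctions of $\mathcal E$ with eigenvalues $\mu_j$. By the Cauchy–Schwarz inequality,
$$g(x,y)=\sum_j\mu_j^{-1}\phi_j(x)\phi_j(y) \tag{2.2}$$
is a kernel.

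For every kernel and every function $f$,
$$f(x)-f(y)=-\sum_z\bigl(g(x,z)-g(y,z)\bigr)\gamma(z)Lf(z). \tag{2.3}$$
Indeed, this holds when $g$ is the pseudoinverse of the matrix of $\mathcal E$. Since $\sum_z\gamma(z)Lf(z)=0$, the right-hand side depends on $g$ only through $R$.

2.2. *A continuity result.* For each $n$, take a network on $\{1,\dots,N_n\}$, where $N_n\to\infty$, with masses $\gamma_n$, a kernel $g_n$ and transition function $p^n_t$. Choose a starting vertex, which we also denote by the index $0$. Vectors and matrices are extended by zero to $\mathbb N^*=\{1,2,\dots\}$.

THEOREM 2.1. *Suppose that $\gamma_n(i)\to\gamma(i)\in(0,\infty)$ for $i\ge1$, that $g_n(i,j)\to g(i,j)\in\mathbb R$ for $i,j\ge0$, and that*
$$\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{i>m}\gamma_n(i)\bigl(1+g_n(i,i)\bigr)=0. \tag{2.4}$$
*Then, for $t>0$ and $i\ge0$, $p_t^n(i,\cdot)$ converges in $\ell^1$ to a probability $p_t(i,\cdot)$. These limits depend only on $\gamma$ and on $(g(i,j))_{i\ge0,\,j\ge1}$.*

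PROOF. Let $s_n(i)=\gamma_n(i)^{1/2}$ and $Z_n=\sum_i\gamma_n(i)$, and let $\Pi_n$ be the orthogonal projection of $\ell^2(\mathbb N^*)$ onto $s_n^\perp$. Put
$$A_n(i,j)=s_n(i)g_n(i,j)s_n(j),\qquad B_n=\Pi_nA_n\Pi_n,\qquad y_n(j)=\bigl(g_n(1,j)-g_n(0,j)\bigr)s_n(j).$$
Define $s,Z,A,B,y$ likewise from $\gamma$ and $g$. Since $g_n(i,j)^2\le g_n(i,i)g_n(j,j)$, the hypotheses give $s_n\to s$ and $y_n\to y$ in $\ell^2$, and $A_n\to A$ in Hilbert–Schmidt norm. Hence the nonnegative operators $B_n$ converge to $B$ in norm.

By (2.3), $B_n(-s_nLf)=\Pi_n(s_nf)$. Thus multiplication by $s_n$ conjugates the inverse of $-L$, on functions of $\gamma_n$-mean zero, to $B_n$. Moreover $B_n$ vanishes on $s_n$ and on the coordinates beyond $N_n$. With $h_t(u)=e^{-t/u}$ and $h_t(0)=0$, it follows that
$$p^n_t(i,j)=\frac{\gamma_n(j)}{Z_n}+\frac{s_n(j)}{s_n(i)}\,h_t(B_n)(i,j),\qquad 1\le i,j\le N_n. \tag{2.5}$$
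Now apply (2.3) to $f=p_t^n(\cdot,j)$, for which $Lf=\partial_tf$. Writing $\dot h_t=\partial_th_t$, we get
$$p_t^n(0,j)=p_t^n(1,j)+s_n(j)\bigl(\dot h_t(B_n)y_n\bigr)(j). \tag{2.6}$$

Both $h_t$ and $\dot h_t$ are continuous on $[0,\infty)$, so $h_t(B_n)$ and $\dot h_t(B_n)$ converge in norm. The pointwise product of two sequences converging in $\ell^2$ converges in $\ell^1$, and the result follows. □

The Chapman–Kolmogorov equations and formula (2.5) pass to the limit. We thus obtain a Markov process $(Y_t)_{t>0}$ on $\mathbb N^*$ with entrance law $p_t(0,\cdot)$, which we call the $(\gamma,g)$-*chain*. The finite-dimensional distributions of the finite chains, at positive times, converge to those of $Y$ in total variation.

2.3. *K-processes over a base.*

DEFINITION 2.2. A *base* is a space $M$, with uniform probability $\nu$ and a form $\mathcal E_M$, of one of two kinds:

(a) a finite network, possibly a single point, that is invariant under a transitive group of permutations;

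(b) the circle $\mathbb R/\mathbb Z$, with $\mathcal E_M(f,f)=\kappa\int (f')^2\,d\nu$ for some $\kappa>0$.

Let $\beta_1\le\beta_2\le\cdots$ be the positive eigenvalues of $\mathcal E_M$ in $L^2(\nu)$. Define $g_M$ by (2.2) and the resistance $\rho$ by (2.1). By homogeneity,
$$g_M(z,z)=\theta(M):=\sum_j\beta_j^{-1}.$$
For a point, $g_M=0$ and we set $\beta_1=\infty$. For the circle, the eigenvalues are $4\pi^2\kappa k^2$, $k\ge1$, each double. Hence
$$\theta(M)=\frac1{12\kappa}=\frac{\pi^2}{3\beta_1},\qquad \rho(z,z+u)=12\,\theta(M)\,u(1-u),\quad 0\le u\le1. \tag{2.7}$$

Take points $\xi_0,\xi_1,\ldots\in M$, and numbers $\gamma(i)>0$ and $a_i\ge0$, $i\ge1$, with $\sum_i\gamma(i)(1+a_i)<\infty$. We assume either that all $a_i$ are positive, or that $M$ is a circle and the $\xi_i$ are distinct.

DEFINITION 2.3. The *K-process over $M$* with parameters $(\gamma,a,\xi)$ is the $(\gamma,g)$-chain with
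$$g(i,j)=g_M(\xi_i,\xi_j)+a_j\mathbf 1\{i=j\},\qquad i\ge0,\ j\ge1. \tag{2.8}$$

To see that it exists, we exhibit approximating networks $\mathcal N_m$. The trace of $\mathcal E_M$ on $F_m=\{\xi_0,\dots,\xi_m\}$ is a network with resistance $\rho$. For $1\le i\le m$, attach a vertex $i$ of mass $\gamma(i)$ to $\xi_i$ by a resistance $a_i$, identifying the two if $a_i=0$. Give the other vertices mass $m^{-2}$ and labels larger than $m$, and start at $\xi_0$.

By the series law, $\mathcal N_m$ has a kernel equal to $g_M$ evaluated at the underlying points of $M$, plus $a_i$ at the diagonal entry of each attached vertex $i$. So Theorem 2.1 applies, with limit (2.8).

LEMMA 2.4. *Let $Y$ be a K-process over a base, and define $R$ on $\mathbb N^*$ by (2.1).*

(i) *For $i\ge1$, $p_t(i,i)$ is strictly decreasing in $t$ and tends to $1$ as $t\to0$. For $i\ge0$, $p_t(i,j)\to\gamma(j)/Z$ as $t\to\infty$.*

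(ii) *There is a measurable function of sequences, depending neither on the parameters nor on $r>0$, whose value at $(Y_{kr})_{k\ge1}$ is almost surely $R(1,2)/R(1,3)$.*

(iii) *When $Y$ is the limit in Theorem 2.1, the chains also converge in law for the path distance $\delta(y,y')=\int_0^\infty e^{-t}\mathbf 1\{y_t\ne y'_t\}\,dt$.*

PROOF. (i) Let $\psi_k$ be the normalized eigenfunctions of the base. For $v\perp s$,
$$\langle v,Bv\rangle=\sum_ia_i\gamma(i)v(i)^2+\sum_k\beta_k^{-1}\Bigl(\sum_iv(i)s(i)\psi_k(\xi_i)\Bigr)^2 .$$
This is positive for $v\ne0$. That is clear if all $a_i>0$. In the other case, it holds because the nonzero signed measure $\sum_iv(i)s(i)\delta_{\xi_i}$, of total mass zero, has a nonzero Fourier coefficient. So $B$ is injective on $s^\perp$. The claims follow from (2.5) and the spectral theorem, together with the Chapman–Kolmogorov equation when $i=0$.

(ii) By (i), the chain $(Y_{kr})$ is irreducible and positive recurrent. Its empirical frequencies determine $\gamma/Z$ and $p_r$. By (2.5) they determine $h_r(B)=h_1(B/r)$, and hence $B/r$. Finally, $R(i,j)=\langle v,Bv\rangle$ for $v=\mathbf 1_i/s(i)-\mathbf 1_j/s(j)$, so they determine $R$ up to a constant factor.

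(iii) Put $Y^\varepsilon_t=Y_{\varepsilon\lceil t/\varepsilon\rceil}$. By (i), $\mathbb P(Y_t\ne Y_t^\varepsilon)\to0$ as $\varepsilon\to0$, for every $t>0$. Thus $Y$ defines a random element of the path space, and $\mathbb E\,\delta(Y,Y^\varepsilon)\to0$. For the finite chains $Y_n$, convergence of finite-dimensional distributions gives both $Y_n^\varepsilon\Rightarrow Y^\varepsilon$ and $\mathbb E\,\delta(Y_n,Y_n^\varepsilon)\to\mathbb E\,\delta(Y,Y^\varepsilon)$. Let $n\to\infty$ and then $\varepsilon\to0$. □

REMARK 2.5. If $a\equiv0$, then $B$ represents the Green operator of $\mathcal E_M$ in $L^2(\sum_i\gamma(i)\delta_{\xi_i})$. So $\xi_{Y}$ is Brownian motion on the circle with this speed measure, the periodic version of the diffusion of [11].

**3. A Poisson construction.** We now adapt the construction in Section 3 of [13], assuming that all $a_i>0$.

Let $W$ be the Markov process of $\mathcal E_M$ in $L^2(\nu)$, started at $\xi_0$. It is a finite chain or a Brownian motion. Its local times $\ell_s(z)$ with respect to $\nu$ are jointly continuous, tend to infinity with $s$, and satisfy $\int\ell_s\,d\nu=s$. Take rate-one Poisson processes $N^{(i)}$ and mean-one exponential variables $T^{(i)}_k$, independent of each other and of $W$. Put
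$$\Gamma^{(i)}(s)=a_i\gamma(i)\sum_{k=1}^{N^{(i)}(\ell_s(\xi_i)/a_i)}T_k^{(i)},\qquad \Gamma=\sum_{i\ge1}\Gamma^{(i)}. \tag{3.1}$$
The clock $\Gamma$ is finite, because $\mathbb E[\Gamma(s)\mid W]\le Z\sup_z\ell_s(z)$. It is unbounded, and almost surely no two of its summands jump together.

Set $\tilde Y_t=i$ if $\Gamma(s-)\le t<\Gamma(s)$ for a jump time $s$ of $\Gamma^{(i)}$, and $\tilde Y_t=\infty$ if there is no such $i$.

PROPOSITION 3.1. *At positive times, $\tilde Y$ has the finite-dimensional distributions of the K-process over $M$.*

PROOF. Changing the time of $W$ by $\sum_{z\in F_m}\ell_s(z)$ gives the chain of the trace network on $F_m$ with unit masses ([14], Theorem 6.2.1). Consider the clock
$$\Gamma_m(s)=m^{-2}\sum_{z\in F_m}\ell_s(z)+\sum_{i\le m}\Gamma^{(i)}(s).$$
Let $\tilde Y^m$ equal $i$ on the jump intervals of $\Gamma_m$ due to $\Gamma^{(i)}$, and $W\circ\Gamma_m^{-1}$ elsewhere. This process moves within $F_m$ at $m^2$ times the trace conductances. It goes from $\xi_i$ to $i$ at rate $m^2/a_i$, and returns at rate $1/(a_i\gamma(i))$. It is therefore the chain of $\mathcal N_m$.

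Almost surely $\Gamma_m\to\Gamma$ locally uniformly. So $\tilde Y^m_t=\tilde Y_t$ for large $m$ whenever $t$ lies in an open jump interval of $\Gamma$. Let $\mathcal Z$ be the complement of these intervals. By Theorem 2.1, it remains to show that $\mathbb P(t\in\mathcal Z)=0$ for each $t>0$.

Since $\Gamma$ is a sum of jumps, $\mathcal Z$ is Lebesgue null. Hence $t\in\mathcal Z$ implies that $t\ge\Gamma(\sigma)$ for some jump time $\sigma$. Fix $i,k$, and let $\sigma$ be the $k$th jump time of $\Gamma^{(i)}$. Condition on everything except $T_k^{(i)}$. The set $\mathcal Z\cap[\Gamma(\sigma),\infty)$ is then a fixed null set translated by a variable with a density, so it contains $t$ with probability zero. Summing over $i,k$ ends the proof. □

REMARK 3.2. If $M$ is a point, then $\ell_s=s$. For $a\equiv1$ we recover the K$(\gamma,0)$-process of [13], started at $\infty$. For general $a$ we get the weighted K-processes of [7, 17], which enter finite sets with probabilities proportional to $1/a_i$.

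**4. A rigidity result.** Let $G_n$ be connected simple graphs, with vertex sets $V_n$ of size $N=N_n\to\infty$. Let $P$ be the transition matrix of the simple random walk and $\nu_n$ its stationary law. Denote the positive eigenvalues of $I-P$ by $\lambda_1\le\dots\le\lambda_{N-1}\le2$, and corresponding orthonormal eigenfunctions in $L^2(\nu_n)$ by $\phi_j$. Put
$$t_{\rm rel}=\frac1{\lambda_1},\qquad t_{\rm av}=\sum_j\frac1{\lambda_j}\ \ge\ \frac{N-1}2. \tag{4.1}$$

Give $V_n$ the conductances $t_{\rm av}\nu_n(x)P(x,y)$. The resulting form $\mathcal E_n$ has eigenvalues $\mu_j^n=t_{\rm av}\lambda_j$ in $L^2(\nu_n)$. Their inverses sum to $1$, so $\mu_j^n\ge j$.

Let $g_n$ be the kernel (2.2). If $T_x$ is the hitting time of $x$, then $g_n(x,x)=\mathbb E_{\nu_n}T_x/t_{\rm av}$ ([2], Chapter 3), and this function has $\nu_n$-mean $1$. If $g_n^{(m)}$ is the sum of the first $m$ terms of (2.2), then
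$$\|g_n-g_n^{(m)}\|^2_{L^2(\nu_n\otimes\nu_n)}=\sum_{j>m}(\mu_j^n)^{-2}\le\frac1{\mu^n_{m+1}}. \tag{4.2}$$

From now on, $U_0,U_1,\ldots$ are independent uniform vertices. Call a base *admissible* if $\theta(M)\le1$, with strict inequality when $M$ is finite.

THEOREM 4.1. *Let $G_n$ be vertex-transitive, of degree $d_n$. Every subsequence has a further subsequence along which, for some admissible base $M$, we have $t_{\rm av}/t_{\rm rel}\to\beta_1$ and*
$$\bigl(g_n(U_i,U_j)\bigr)_{i,j\ge0}\ \Rightarrow\ \bigl(g_M(\xi_i,\xi_j)+(1-\theta(M))\mathbf 1\{i=j\}\bigr)_{i,j\ge0}, \tag{4.3}$$
*where the $\xi_i$ are i.i.d. with law $\nu$. If $d_n=o(N)$, then $M$ is a point or a circle.*

PROOF. By transitivity, $\nu_n$ is uniform and $g_n(x,x)=1$. So only the off-diagonal entries in (4.3) need attention.

Pass to a subsequence along which $\mu_j^n\to\mu_j\in[j,\infty]$ for all $j$. By Fatou's lemma,
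$$\sum_j\mu_j^{-1}\le1. \tag{4.4}$$
Let $J\le\infty$ be the number of finite $\mu_j$. We will find a base whose positive eigenvalues are exactly these numbers. If $J=0$, a point will do, by (4.2) with $m=0$.

Let $J\ge1$, and call $m\ge1$ a *gap* if $\mu_m<\mu_{m+1}$. If $J$ is finite, it is a gap. Otherwise there are infinitely many gaps. Fix a gap $m$; constants below may depend on it.

*Step 1: a homogeneous manifold.* Let $\Phi_n=(\phi_1,\dots,\phi_m):V_n\to\mathbb R^m$. For large $n$, the span of these functions is a sum of eigenspaces. The automorphisms of $G_n$ therefore act on $\Phi_n$ through a subgroup $H_n$ of $O(m)$, which is transitive on $\Phi_n(V_n)$. Consequently the two quantities below do not depend on $x$, and averaging over $x$ gives their values:
$$|\Phi_n(x)|^2=m,\qquad \frac{t_{\rm av}}2\sum_yP(x,y)|\Phi_n(y)-\Phi_n(x)|^2=\sum_{j\le m}\mu_j^n\le C. \tag{4.5}$$
In particular,
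$$|\Phi_n(y)-\Phi_n(x)|^2\le 2Cd_n/t_{\rm av}\quad\text{for every edge }\{x,y\}. \tag{4.6}$$

Along a subsequence, $H_n$ converges in the Hausdorff metric to a closed subgroup $H$ of $O(m)$, and $\Phi_n(V_n)$ converges to an orbit $M$ of $H$. As an orbit of a compact Lie group, $M$ is a compact smooth submanifold.

Any limit of the laws of $\Phi_n(U_0)$ is an $H$-invariant probability on $M$. These laws therefore converge to the normalized volume $\nu$ of $M$. It follows that $1$ and the coordinate functions $z_1,\dots,z_m$ are orthonormal in $L^2(\nu)$. In particular, $M$ has at least $m+1$ points.

*Step 2: the limiting form.* For smooth $f,f'$ on $\mathbb R^m$, put $Q_n(f,f')=\mathcal E_n(f\circ\Phi_n,f'\circ\Phi_n)$. Taylor's formula, (4.5) and the eigenvalue equations give
$$|t_{\rm av}(I-P)(f\circ\Phi_n)|\le C\|f\|_{C^2},$$
where the norm is taken on the ball of radius $\sqrt m$. Hence
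$$|Q_n(f,f')|\le C\|f\|_{C^2}\sup_{\Phi_n(V_n)}|f'|.$$

By separability, along a subsequence $Q_n$ converges to a symmetric form $Q$, which is continuous for the $C^2$ norm. The last bound shows that $Q$ depends only on restrictions to $M$. The form $Q$ is $H$-invariant, and
$$Q(1,f)=0,\qquad Q(z_j,f)=\mu_j\int z_jf\,d\nu,\quad j\le m. \tag{4.7}$$
Let $E$ be any $(k+1)$-dimensional space of smooth functions on $M$. Passing to the limit in the min–max principle for $\mathcal E_n$, we get
$$\mu_k\le\max_{f\in E\setminus\{0\}}\frac{Q(f,f)}{\int f^2\,d\nu}. \tag{4.8}$$
Note that this holds for all $k$, and not only for $k\le m$.

*Step 3: the case $J<\infty$.* Take $m=J$. Since $\mu_{m+1}=\infty$, (4.8) shows that $M$ has at most $m+1$ points. So $1,z_1,\dots,z_m$ is a basis of $L^2(\nu)$.

For distinct $z,z'\in M$, extend $\mathbf 1_z$ and $\mathbf 1_{z'}$ to nonnegative smooth functions with disjoint supports. This shows that $Q(\mathbf 1_z,\mathbf 1_{z'})\le0$. Together with (4.7), it makes $Q$ the form of a connected network with positive eigenvalues $\mu_1,\dots,\mu_m$. Thus $M$ is a base. The convergence (4.3) follows from Step 1 and (4.2).

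As $G_n$ is connected and $|M|\ge2$, the left-hand side of (4.6) stays bounded away from zero for some edge. Hence $t_{\rm av}=O(d_n)$. By (4.1), this is impossible if $d_n=o(N)$. It also gives admissibility, since
$$1-\theta(M)=\lim_n\sum_{j>m}\frac1{\mu_j^n}\ge\liminf_n\frac{N-1-m}{2t_{\rm av}}>0 .$$

*Step 4: if $J=\infty$, then $M$ is a closed curve.* Now $\lambda_j\to0$ for every $j$, so $N/d_n=\operatorname{tr}P^2\to\infty$. By (4.1) and (4.6), the lengths of the images of edges tend to zero uniformly. It follows that $M$ is connected, so its dimension $q$ is at least $1$. It also follows that $Q(f,f')=0$ when the supports of $f$ and $f'$ are at positive distance. Finally, using (4.5),
$$Q(f,f)\le C\int|\nabla f|^2\,d\nu .$$

For large $k$, choose $k+1$ points of $M$ at mutual distances at least $3r$, where $r=ck^{-1/q}$. Center at each of them a copy of a fixed bump function, rescaled to radius $r$. These functions are orthogonal both for $Q$ and in $L^2(\nu)$. Each has energy at most $Cr^{q-2}$ and squared norm at least $c'r^q$. By (4.8),
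$$\mu_k\le Ck^{2/q}.$$
For $q\ge2$ this contradicts (4.4). Hence $q=1$.

*Step 5: identification of the circle.* Parametrize $M$ by $u\in\mathbb R/\mathbb Z$, proportionally to arc length. The compact group $H$ acts transitively by isometries, so it induces all rotations. Extend $Q$ to a Hermitian form. The characters $e_k(u)=e^{2\pi iku}$ are then $Q$-orthogonal.

Extend functions from $M$ to a neighborhood by nearest-point projection. For $z,z'$ near $M$ and fixed $k$,
$$|e_k(z)-e_k(z')|=(|k|+o(1))\,|e_1(z)-e_1(z')|\qquad\text{as }|z-z'|\to0 .$$
Since edge lengths tend to zero, $Q(e_k,e_k)=k^2Q(e_1,e_1)$. Expanding in Fourier series, we get $Q(f,f)=\kappa\int(df/du)^2\,d\nu$ for smooth real $f$. By (4.7), $\kappa>0$.

By (4.7) again, $z_1,\dots,z_m$ are orthonormal eigenfunctions of this circle, so $\mu_j\ge\beta_j$ for $j\le m$. By (4.8), $\mu_j\le\beta_j$ for all $j$. Thus $\mu_j=\beta_j$ for $j\le m$, and $\beta_m<\beta_{m+1}$.

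This has two consequences. First, $\kappa=\mu_1/(4\pi^2)$ does not depend on the gap $m$. Second, the array $g_n^{(m)}(U_i,U_j)$ converges in law to the $m$th partial sum of the series for $g_M(\xi_i,\xi_j)$.

Take a diagonal subsequence over all gaps and let $m\to\infty$. Then (4.2) gives (4.3), and (4.4) gives $\theta(M)\le1$. □

**5. Scaling limits for the trap model.** Let $(\tau_x)_{x\in V_n}$ be i.i.d. positive variables. Their law does not depend on $n$, and its tail is regularly varying of index $-\alpha$, with $0<\alpha<1$. The trap model $X_n$ jumps from $x$ to $y$ at rate $P(x,y)/\tau_x$. It starts at an independent uniform vertex. In a transitive graph, any fixed vertex would do as well.

Label the vertices by decreasing depth, $\tau_{(1)}\ge\dots\ge\tau_{(N)}$, breaking ties at random. Put
$$c_n^{-1}=\inf\{t:\mathbb P(\tau_x>t)\le1/N\},\qquad b_n=\frac{t_{\rm av}}{Nc_n},$$
and let $Y_n(t)$ be the label of $X_n(b_nt)$. Then $Y_n$ is the chain of the network of Section 4, with masses
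$$\gamma_n(x)=c_n\tau_xD_n(x),\qquad D_n(x)=N\nu_n(x).$$

Let $w_1>w_2>\cdots$ be the points of a Poisson process of intensity $\alpha w^{-1-\alpha}dw$ on $(0,\infty)$. We use the classical fact that $(c_n\tau_{(i)})_i$ converges in law in $\ell^1$ to $w=(w_i)$; see [18].

LEMMA 5.1. *Suppose that $(D_n(U_i),g_n(U_i,U_j))_{i,j\ge0}$ converges in law to $(D_i,g(i,j))_{i,j\ge0}$, with all $D_i>0$. Take this limit independent of $w$. Then the depths and starting vertices can be coupled so that the hypotheses of Theorem 2.1 hold almost surely, with $\gamma(i)=w_iD_i$.*

PROOF. The labeling is a uniform permutation, independent of the ordered depths. The joint law of the starting vertex and the $k$ deepest vertices is therefore within $O(k^2/N)$ of that of $(U_0,\dots,U_k)$ in total variation. This gives joint convergence in law of finitely many masses and kernel entries.

The function $D_n(x)(1+g_n(x,x))$ has mean $2$ under the uniform law. Hence
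$$\mathbb E\Bigl[\sum_{i>m}\gamma_n(i)(1+g_n(i,i))\Bigm|(\tau_{(i)})_i\Bigr]=2\sum_{i>m}c_n\tau_{(i)} .$$
The right-hand side tends to zero in probability as $m\to\infty$, uniformly in $n$. So the sequences $(\gamma_n(i))_i$ and $(\gamma_n(i)g_n(i,i))_i$ converge in law in $\ell^1$, jointly with the array $g_n$. Skorohod's representation theorem gives the coupling. □

For a K-process $Y$ over a base, with random parameters, we write $Y_n\to Y$ to mean the following. Under some coupling of the depths, starting vertices and parameters, the conditional laws of $Y_n$ converge almost surely to that of $Y$. The convergence holds both for finite-dimensional distributions at positive times, in total variation, and for paths, in the distance $\delta$.

We begin with a result that needs no symmetry.

THEOREM 5.2. *Let $G_n$ be any connected graphs with $t_{\rm rel}=o(t_{\rm av})$. Suppose that $(D_n(U_0),g_n(U_0,U_0))$ converges in law to a pair with values in $(0,\infty)^2$, and let $(D_i,A_i)$ be i.i.d. copies of that pair, independent of $w$. Then $Y_n\to Y$, where $Y$ is the K-process over a point with $\gamma(i)=w_iD_i$ and $a_i=A_i$.*

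PROOF. By (4.2) with $m=0$,
$$\mathbb E\bigl[D_n(U_0)D_n(U_1)g_n(U_0,U_1)^2\bigr]\le t_{\rm rel}/t_{\rm av}\to0 .$$
Since $1/D_n(U_0)$ is tight, the off-diagonal entries $g_n(U_i,U_j)$ tend to zero in probability. Apply Lemma 5.1, Theorem 2.1 and Lemma 2.4(iii). □

We turn to transitive graphs. For an admissible base $M$, let $K_M$ be the K-process over $M$ with
$$\gamma=w,\qquad a_i\equiv1-\theta(M),\qquad \xi_0,\xi_1,\ldots\text{ i.i.d. with law }\nu\text{ and independent of }w .$$
For $0<\theta\le1$, write $K_\theta$ when $M$ is the circle with $\theta(M)=\theta$. Write $K_0$ when $M$ is a point. By Remark 3.2, $K_0$ is the limit found in [13].

To state necessary conditions we use a much weaker notion of convergence. A *weak limit* is a process $Y'$ on $\mathbb N^*\cup\{\infty\}$ such that, for some constants $r_n>0$, the averaged finite-dimensional distributions of $Y_n(r_n\cdot)$ at positive times converge to those of $Y'$. It is *nontrivial* if $\mathbb P(Y'_t=Y'_{t+t'}=1)$ is nonconstant in $t'>0$ for some $t>0$. By Lemma 2.4(i), every $K_M$ has this property.

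THEOREM 5.3. *Let $G_n$ be vertex-transitive of degree $d_n$, and let $\theta_n$ be given by (1.1).*

(i) *Every subsequence has a further subsequence along which $Y_n\to K_M$ for some admissible base $M$. Every nontrivial weak limit has the finite-dimensional distributions of some $K_M(r\,\cdot)$, with $0<r<\infty$.*

(ii) *If $\theta_n\to0$, then $Y_n\to K_0$. Conversely, if $K_0$ is a weak limit, then $\theta_n\to0$.*

(iii) *Suppose that $d_n=o(N)$. Then $\limsup\theta_n\le1$, and a nontrivial weak limit exists if and only if $\theta_n$ converges. If $\theta_n\to\theta$, then $Y_n\to K_\theta$.*

(iv) *No two of the processes $K_\theta$, $0\le\theta\le1$, agree in law up to a linear change of time. Each is the limit for a sequence of transitive graphs of degree four.*

PROOF. The first assertion of (i) follows from Theorem 4.1 and Lemma 5.1, with $D_n\equiv1$.

Let $Y'$ be a nontrivial weak limit. Inside any given subsequence, choose one along which the coupling of Lemma 5.1 gives $Y_n\to K_M$, and $r_n\to r\in[0,\infty]$. We have
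$$\mathbb P\bigl(Y_n(r_nt)=Y_n(r_n(t+t'))=1\bigr)=\mathbb E\bigl[p^n_{r_nt}(0,1)\,p^n_{r_nt'}(1,1)\bigr].$$
By (2.5), $p_t^n(1,1)$ decreases in $t$. If $r=0$, then for every $\varepsilon>0$ the last factor is eventually at least $p^n_\varepsilon(1,1)$, so it tends to $1$ by Lemma 2.4(i). If $r=\infty$, it tends to $w_1/\sum_iw_i$, by (2.5) and the boundedness of $\|B_n\|$.

In both cases the limiting probability does not depend on $t'$, which is excluded. So $0<r<\infty$. Theorem 2.1, applied with the conductances multiplied by $r_n$, now identifies $Y'$ with $K_M(r\,\cdot)$. This proves (i).

By Lemma 2.4(ii), the averaged finite-dimensional distributions of $K_M(r\,\cdot)$ determine the law of
$$\frac{R(1,2)}{R(1,3)}=\frac{\rho(\xi_1,\xi_2)+2(1-\theta(M))}{\rho(\xi_1,\xi_3)+2(1-\theta(M))}. \tag{5.1}$$
This ratio is almost surely $1$ only when $M$ is a point. For $K_\theta$, (2.7) shows that its essential infimum is $(2-2\theta)/(2+\theta)$, which determines $\theta$. This proves the first assertion of (iv).

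Along a subsequence as in Theorem 4.1, $\theta_n\to\pi^2/(3\beta_1)$. This limit vanishes exactly when $M$ is a point, and by (2.7) it equals $\theta(M)\le1$ when $M$ is a circle. If $d_n=o(N)$, these are the only possible bases, so $\limsup\theta_n\le1$.

Suppose that $\theta_n\to0$, or that $d_n=o(N)$ and $\theta_n\to\theta$. Then the base is the same for all subsequences. Thus (4.3) holds along the whole sequence, and Lemma 5.1 gives the convergence in (ii) and (iii).

Conversely, by the proof of (i), a nontrivial weak limit fixes the law of (5.1) for every subsequential base. If that limit is $K_0$, all these bases are points, so $\theta_n\to0$. If $d_n=o(N)$, they all have the same parameter, so $\theta_n$ converges.

The last assertion of (iv) follows from the next lemma, on letting $k/(m\log m)$ tend to any prescribed value in $[0,\infty]$. □

LEMMA 5.4. *For the tori $\mathbb Z_k\times\mathbb Z_m$ with $k\ge m\to\infty$,*
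$$\theta_n=\Bigl(1+\frac{6m\log m}{\pi k}\Bigr)^{-1}+o(1).$$

PROOF. The eigenvalues of $I-P$ are $1-\frac12\cos(2\pi l/k)-\frac12\cos(2\pi j/m)$, so $t_{\rm rel}\sim k^2/\pi^2$. Those with $j=0$ and $l\ne0$ contribute $(k^2-1)/3$ to $t_{\rm av}$.

For $1\le j\le m/2$, define $u_j>0$ by $\cosh u_j=2-\cos(2\pi j/m)$. The sum over $l$ of the inverse eigenvalues is $2k\coth(ku_j/2)/\sinh u_j$. Since $u_j\asymp j/m$ and $k\ge m$, we have $\coth(ku_j/2)=1+O(e^{-cj})$. Also $1/\sinh u_j=m/(2\pi j)+O(1)$. Summing over $j$ and $m-j$ gives
$$t_{\rm av}=\frac{k^2}3+\frac2\pi\,km\log m+O(km). \qquad\square$$

REMARK 5.5. The criterion in Theorem 5.3(ii) is often immediate. In transitive graphs $t_{\rm rel}\le2d_n\operatorname{diam}(G_n)^2$ ([19], Chapter 13), so it holds whenever $d_n\operatorname{diam}(G_n)^2=o(N)$.

It also holds whenever the multiplicity of $\lambda_1$ tends to infinity. This covers the Cayley graphs of nonabelian finite simple groups with *arbitrary* generating sets. Indeed, the eigenspace is then a faithful representation, and its dimension diverges by Jordan's theorem.

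The degree condition in (iii) cannot be dropped. For two complete graphs joined by a perfect matching, the base has two points and $\theta(M)=1/5$.

REMARK 5.6. The proof of Theorem 4.1 also gives all limit laws of hitting times from a uniform start when $d_n=o(N)$. For the rate-one walk without traps, transitivity and the strong Markov property give
$$\mathbb E_{\nu_n}e^{-sT_x/t_{\rm av}}=\Bigl(1+\sum_j\frac s{s+\mu_j^n}\Bigr)^{-1}.$$
Suppose that $\theta_n\to\theta$. The $\mu_j^n$ converge to the eigenvalues of the circle, or to infinity if $\theta=0$. Since $\mu_j^n\ge j$ and $\sum_j1/\mu_j^n=1$, the transform converges to $\bigl((1-\theta)s+\sqrt{3\theta s}\,\coth\sqrt{3\theta s}\bigr)^{-1}$. The case $\theta=0$ is the exponential law of [1].

5.1. *Aging.* Following [13], we look for aging at short times of the limit process. The base changes the process, but it does not change its aging function as long as $\theta(M)<1$. The proof compares the clock with a stable subordinator, as in the scheme of [4].

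THEOREM 5.7. *Let $\theta(M)<1$ and $Y=K_M$. For every $u>0$, under the averaged law,*
$$\lim_{t\to0}\mathbb P\bigl(Y_t=Y_{(1+u)t}\bigr)=\frac{\sin\pi\alpha}\pi\int_0^{1/(1+u)}s^{\alpha-1}(1-s)^{-\alpha}\,ds. \tag{5.2}$$
*Consequently, if $Y_n\to K_M$, then $\mathbb P(X_n(b_nt)=X_n((1+u)b_nt))$ has the same limit as $n\to\infty$ and then $t\to0$.*

PROOF. Put $a=1-\theta(M)$. We use the construction of Section 3 and condition on $W$. The first jump times $\sigma_i$ of the $\Gamma^{(i)}$ are then i.i.d., with distribution function
$$F(s)=\int\bigl(1-e^{-\ell_s(z)/a}\bigr)\,\nu(dz).$$
This function is continuous and strictly increasing. As $s\to0$ we have $\sup_z\ell_s(z)\to0$, so $F(s)\sim s/a$ and $\int\ell_s^2\,d\nu=o(s)$.

The variables $F(\sigma_i)$ are i.i.d. uniform, and independent of $w$ and of the $T^{(i)}_1$. Hence
$$S(r)=\sum_iaw_iT_1^{(i)}\mathbf 1\{F(\sigma_i)\le r\},\qquad0\le r\le1,$$
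is an $\alpha$-stable subordinator. We extend it to all $r\ge0$.

Write $\Gamma(s)=S(F(s))+\Delta(s)$, where the nondecreasing process $\Delta$ collects the terms with $k\ge2$ in (3.1). For fixed $s$, $\Delta(s)=\sum_iw_i\zeta_i$, with the $\zeta_i$ i.i.d. and independent of $w$. By the mapping theorem for Poisson processes, it has the law of $(\mathbb E[\zeta_1^\alpha\mid W])^{1/\alpha}\sum_iw_i$.

A Poisson variable $N'$ of mean $x$ satisfies $\mathbb E(N'-1)^+\le x^2$. By the subadditivity of $x\mapsto x^\alpha$, it follows that
$$\mathbb E[\zeta_1^\alpha\mid W]\le a^{\alpha-2}\int\ell_s^2\,d\nu=o(s).$$
So, for fixed $C$ and $s_t=F^{-1}(Ct^\alpha)$, the ratio $\Delta(s_t)/t$ tends to zero in probability.

Given $\eta>0$, choose $C$ large and $\varepsilon$ small. By self-similarity, with probability at least $1-\eta$, uniformly in $t$, we have $S(Ct^\alpha)>(1+u)t$, and both $t$ and $(1+u)t$ are at distance greater than $\varepsilon t$ from the closed range of $S$.

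Suppose that this happens and that $\Delta(s_t)<\varepsilon t$. If one of the two times lies in the jump of $S$ due to trap $i$, then it also lies in $(\Gamma(\sigma_i-),\Gamma(\sigma_i))$, where $Y=i$. Different jumps of $S$ are due to different traps. Therefore $Y_t=Y_{(1+u)t}$ exactly when $S$ jumps over $[t,(1+u)t]$.

By the generalized arcsine law ([6], Chapter III), the probability of the latter event is the right-hand side of (5.2). Let $t\to0$ and then $\eta\to0$. The statement about $X_n$ follows from the convergence of two-dimensional distributions. □

## REFERENCES

[1] Aldous, D. (1989). Hitting times for random walks on vertex-transitive graphs. *Math. Proc. Cambridge Philos. Soc.* **106**.

[2] Aldous, D. and Fill, J. A. (2002). *Reversible Markov Chains and Random Walks on Graphs.* Unfinished monograph.

[3] Ben Arous, G., Cabezas, M., Černý, J. and Royfman, R. (2015). Randomly trapped random walks. *Ann. Probab.* **43**.

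[4] Ben Arous, G. and Černý, J. (2008). The arcsine law as a universal aging scheme for trap models. *Comm. Pure Appl. Math.* **61**.

[5] Benjamini, I., Finucane, H. and Tessera, R. (2017). On the scaling limit of finite vertex transitive graphs with large diameter. *Combinatorica* **37**.

[6] Bertoin, J. (1996). *Lévy Processes.* Cambridge Univ. Press.

[7] Bezerra, S. C., Fontes, L. R. G., Gava, R. J., Gayrard, V. and Mathieu, P. (2012). Scaling limits and aging for asymmetric trap models on the complete graph and K-processes. arXiv:1202.4101.

[8] Bouchaud, J.-P. and Dean, D. S. (1995). Aging on Parisi's tree. *J. Phys. I France* **5**.

[9] Croydon, D. A. (2018). Scaling limits of stochastic processes associated with resistance forms. *Ann. Inst. Henri Poincaré Probab. Stat.* **54**.

[10] Croydon, D. A., Hambly, B. M. and Kumagai, T. (2017). Time-changes of stochastic processes associated with resistance forms. *Electron. J. Probab.* **22**.

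[11] Fontes, L. R. G., Isopi, M. and Newman, C. M. (2002). Random walks with strongly inhomogeneous rates and singular diffusions: convergence, localization and aging in one dimension. *Ann. Probab.* **30**.

[12] Fontes, L. R. G. and Lima, P. H. S. (2009). Convergence of symmetric trap models in the hypercube. In *New Trends in Mathematical Physics.* Springer.

[13] Fontes, L. R. G. and Mathieu, P. (2008). K-processes, scaling limit and aging for the trap model in the complete graph. *Ann. Probab.* **36**. arXiv:0808.3494.

[14] Fukushima, M., Oshima, Y. and Takeda, M. (1994). *Dirichlet Forms and Symmetric Markov Processes.* de Gruyter.

[15] Gelander, T. (2013). Limits of finite homogeneous metric spaces. *Enseign. Math.* **59**.

[16] Jara, M., Landim, C. and Teixeira, A. (2011). Quenched scaling limits of trap models. *Ann. Probab.* **39**. arXiv:0902.3334.

[17] Jara, M., Landim, C. and Teixeira, A. (2014). Universality of trap models in the ergodic time scale. *Ann. Probab.* **42**. arXiv:1208.5675.

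[18] LePage, R., Woodroofe, M. and Zinn, J. (1981). Convergence to a stable distribution via order statistics. *Ann. Probab.* **9**.

[19] Levin, D. A. and Peres, Y. (2017). *Markov Chains and Mixing Times*, 2nd ed. Amer. Math. Soc.

[20] Turing, A. M. (1938). Finite approximations to Lie groups. *Ann. of Math.* **39**.
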